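# Edges and generators of Borel-stable abelian subalgebras in all symmetric pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panyushev proved that the Hasse diagram of abelian ideals of a Borel subalgebra of rank $n$ has $(n+1)2^{n-2}$ edges. He checked case by case that, outside type $C$, there are $2^{n-2}$ edges of each affine type. We extend this theorem to every irreducible symmetric pair, and we refine it to the full joint distribution of the types of generators. We also treat all dilations of the fundamental alcove, and we answer Panyushev's question on edge types for ad-nilpotent ideals.

## 1. Introduction

### 1.1. Previous results

Let $\mathfrak k$ be a complex simple Lie algebra of rank $n$. Peterson showed that a Borel subalgebra of $\mathfrak k$ has $2^n$ abelian ideals [Ko]. Cellini and Papi identified these ideals with the alcoves in the doubled fundamental alcove [CP].

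Panyushev [P1] assigned to each edge of their Hasse diagram a *type*, which is a node of the affine Dynkin diagram. He proved that there are $(n+1)2^{n-2}$ edges. By a separate computation in each Lie type, he showed that each type occurs $2^{n-2}$ times unless $\mathfrak k=\mathfrak{sp}_{2n}$. The distribution of the number of generators was also found type by type [P1, P2, P3].

Abelian ideals are the adjoint case of a poset attached to any symmetric pair. Cellini, Möseneder Frajria and Papi counted the elements of this poset [CMP]. With Pasquali, they determined its maximal elements [CMPP]. To my knowledge, its edges have not been counted in this generality, and the joint distribution of types was unknown even for abelian ideals.

### 1.2. Setting

Let $\sigma$ be an involution of a complex semisimple Lie algebra $\mathfrak g$ that has no proper nonzero $\sigma$-stable ideal. Let $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ be the eigenspace decomposition. Fix a Cartan and a Borel subalgebra $\mathfrak t\subset\mathfrak b_0\subset\mathfrak g_0$, and put $n=\dim\mathfrak t$.

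Let $\mathfrak{Ab}$ be the poset of $\mathfrak b_0$-stable abelian subalgebras of $\mathfrak g_1$. In the *adjoint case*, where $\sigma$ is the flip of $\mathfrak k\oplus\mathfrak k$, this is the poset of abelian ideals.

Let $\Delta_k$ be the set of nonzero weights of $\mathfrak g_k$, viewed as linear forms on $V=\mathfrak t_{\mathbb R}$. We use the following standard facts [Ka, Ch. 8; CMPP, §2]. The set $\Delta_0\cup\Delta_1$ is an irreducible, possibly nonreduced, root system. The affine functions
$$\Phi=\Phi_0\sqcup\Phi_1,\qquad \Phi_k=\Delta_k+k+2\mathbb Z,$$
are the real roots of an affine Kac–Moody algebra. Call the roots in $\Phi_0$ *even* and those in $\Phi_1$ *odd*. The fundamental alcove is
$$A=\{x:\ 0<\alpha(x)<2\ \ (\alpha\in\Delta_0^+),\quad |\gamma(x)|<1\ \ (\gamma\in\Delta_1)\}.$$

Let $\alpha_i$, for $i\in I=\{0,\dots,n\}$, be the simple roots. The affine Weyl group $\widehat W=\langle s_i\rangle$ acts on roots by $w\beta=\beta\circ w^{-1}$. Let $\operatorname{Inv}(w)$ be the set of roots that are positive on $A$ and negative on $wA$. Inclusion of these sets is the weak order.

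**Theorem** ([CMP, Theorem 3.2]; see also [CMPP, §3]). *Let $X$ be the set of $w\in\widehat W$ such that every root in $\operatorname{Inv}(w)$ has constant term $1$. Then*
$$w\mapsto\bigoplus_{1-\gamma\in\operatorname{Inv}(w)}(\mathfrak g_1)_\gamma$$
*is a poset isomorphism $X\to\mathfrak{Ab}$.*

Every edge of the Hasse diagram therefore has the form $\{w,ws_i\}$. Its *type* is $i$. In the adjoint case this is Panyushev's definition; his $w_{\mathfrak a}$ is our $w^{-1}$.

Let $\operatorname{Des}(\mathfrak a)$ be the set of types of the edges going down from $\mathfrak a$. These edges correspond to the generators (minimal weights) of $\mathfrak a$. For $J\subseteq I$, put
$$e_J=\#\{\mathfrak a\in\mathfrak{Ab}:J\subseteq\operatorname{Des}(\mathfrak a)\}.$$
Thus $e_i=e_{\{i\}}$ is the number of edges of type $i$. The numbers $e_J$ determine the whole distribution of $\operatorname{Des}$, because
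$$\sum_{\mathfrak a}\ \prod_{i\in\operatorname{Des}(\mathfrak a)}t_i=\sum_J e_J\prod_{j\in J}(t_j-1).\tag{1}$$

There are two kinds of symmetric pairs.

**(S) $\mathfrak g_0$ is semisimple.** Then $\mathfrak g_1$ is a simple module, with highest weight $\psi$ say. The only odd simple root is $\alpha_p=1-\psi$. Put $\varepsilon=1$ if $\psi\notin\Delta_0$ and $\psi$ has maximal length in $\Delta_0\cup\Delta_1$. Otherwise put $\varepsilon=0$.

**(H) The Hermitian case.** Here $\mathfrak g$ is simple, with root system $\Delta=\Delta_0\sqcup\Delta_1$, Weyl group $W$, simple roots $\beta_1,\dots,\beta_n$ and highest root $\theta$. Put $\beta_0=\theta$. There is a minuscule fundamental coweight $\varpi=\varpi_p$ such that $\Delta_k=\{\alpha:|\alpha(\varpi)|=k\}$. The odd nodes are $0$ and $p$. We normalize the inner product on $V$ by $(\theta^\vee,\theta^\vee)=2$.

In both cases $\widehat W$ acts on the finite set $\Phi/2\mathbb Z$, which is the disjoint union of $\Delta_0$ and $\Delta_1$. Consider the orbit of the tuple $(\alpha_j)_{j\in J}$ in $(\Phi/2\mathbb Z)^J$. Let $\pi_J$ be the proportion of tuples in this orbit whose entries are all odd.

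Call $J$ *independent* if no two of its nodes are adjacent. We write $[\,\cdot\,]$ for the indicator of a statement.

### 1.3. New results

**Theorem 1 (edges of each type).**

(a) *In case* (S),
$$e_i=\tfrac12\pi_i\,(|\mathfrak{Ab}|+\varepsilon)-\varepsilon[i=p].$$

(b) *In case* (H), *unless $\mathfrak g$ has type $A_n$ with $n\ge2$,*
$$e_i=\tfrac12\pi_i\left(|\mathfrak{Ab}|-\tfrac12|W\varpi|\,[i\in\{0,p\}]\right).$$

(c) *In case* (H) *with $\mathfrak g=\mathfrak{sl}_{p+q}$ and $p+q\ge3$,*
$$e_i=\binom{p+q-2}{p-1}\left(1+\frac{\tau_i}{p+q-2}\right),\qquad
\tau_i=\begin{cases}(p-1)q,&0<i<p,\\ (p-1)(q-1),&i\in\{0,p\},\\ p(q-1),&i>p.\end{cases}$$

(d) *Let $d_k$ be the number of elements of $\Delta_k$ of the same length as $\alpha_i$. Then $\pi_i=d_1/(d_0+d_1)$, with two exceptions:*

- *In the adjoint case of $\mathfrak{sp}_{2n}$, $n\ge1$, we have $\pi_0=1$ and $\pi_n=0$.*
- *For $(\mathfrak{so}_{2n+2},\mathfrak{so}_{2a+1}\oplus\mathfrak{so}_{2b+1})$ with $a+b=n\ge2$, the values at the two short nodes are $a/n$ and $b/n$.*

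In the adjoint case $\varepsilon=0$, $d_0=d_1$ and $|\mathfrak{Ab}|=2^n$, so Theorem 1 gives Panyushev's theorem. For the twelve exceptional pairs it gives the following table, in which $|\mathfrak{Ab}|$ is the known count of [CMP].

| Pair | $\lvert\mathfrak{Ab}\rvert$ | $e_i$ at even nodes (long, short) | $e_i$ at odd nodes | All edges |
|---|---|---|---|---|
| $E_6/A_5A_1$ | 71 | 20 | 19 | 139 |
| $E_6/D_5T_1$ | 63 | 14 | 11 | 92 |
| $E_6/C_4$ | 23 | 8, 6 | 7 | 33 |
| $E_6/F_4$ | 4 | 0, 1 | 1 | 3 |
| $E_7/A_7$ | 143 | 40 | 39 | 319 |
| $E_7/D_6A_1$ | 125 | 32 | 31 | 255 |
| $E_7/E_6T_1$ | 140 | 30 | 24 | 228 |
| $E_8/D_8$ | 269 | 72 | 71 | 647 |
| $E_8/E_7A_1$ | 239 | 56 | 55 | 503 |
| $F_4/C_3A_1$ | 23 | 8, 6 | 7 | 35 |
| $F_4/B_4$ | 3 | 0, 1 | 1 | 2 |
| $G_2/A_1A_1$ | 5 | 2, 2 | 1 | 5 |

**Theorem 2 (joint distribution).** *If $J$ is not independent, then $e_J=0$. If $J$ is independent, then*
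$$e_J=2^{-|J|}\pi_J\,(|\mathfrak{Ab}|+\varepsilon)-\varepsilon[J\subseteq\{p\}]\qquad\text{in case (S)},$$
$$e_J=\sum_{\substack{\mu\in W\varpi\\ \beta_j(\mu)=1\ \forall j\in J}}\bigl(1+(\varpi,\varpi-\mu)\bigr)\qquad\text{in case (H)}.$$

For abelian ideals, the answer can be read from the affine diagram and its Cartan matrix modulo $2$. Put
$$\mathcal N=\Bigl\{L\subseteq I:\ \sum_{j\in L}\langle\alpha_j,\alpha_i^\vee\rangle\text{ is even for all }i\in I\Bigr\}.$$
This is a subspace of $\mathbb F_2^I$.

**Theorem 3 (abelian ideals).** *In the adjoint case the following hold.*

(a) *For every independent $J$,*
$$e_J=2^{\,n-2|J|}\sum_{L\in\mathcal N,\ L\subseteq J}(-1)^{|L\setminus\{0\}|}.$$

(b) *Let $T\subseteq I$. Consider the ideals whose incident edges, upward and downward together, have type set exactly $T$. There are $|\mathcal N|/2$ of them if $|T\cap L|\equiv[0\in L]\pmod 2$ for all $L\in\mathcal N$, and none otherwise.*

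Panyushev's theorem is the case $|J|=1$ of Theorem 3(a). The proofs of Theorems 2 and 3 use no type-by-type computation. Dilated alcoves are treated in Proposition 9, and ad-nilpotent ideals in Proposition 10.

## 2. Counting cosets

The link between descents and parabolic cosets used here is classical; compare Solomon [So].

For $w\in\widehat W$, put $\operatorname{Des}(w)=\{i:ws_i<w\}$. For a finite lower ideal $Y$ of the weak order, put
$$e_J(Y)=\#\{w\in Y:J\subseteq\operatorname{Des}(w)\}.$$
The set $X$ is a lower ideal, and $e_J=e_J(X)$. Since $\widehat W$ is infinite, $e_I(Y)=0$.

From now on $J\ne I$. The roots $\alpha_j$, $j\in J$, are then a base of a finite root system $\Phi_J$, with Weyl group $W_J$.

**Lemma 4.** *The number $e_J(Y)$ equals the number of cosets $wW_J$ contained in $Y$.*

*Proof.* Each coset has exactly one element whose descent set contains $J$, namely its maximum in the weak order. A lower ideal contains this maximum if and only if it contains the coset. ∎

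Let $\Phi'\subseteq\Phi$ be stable under its own reflections, and let $W'$ be the group they generate. Let $R$ be the chamber of $\Phi'$ that contains $A$. Put
$$Y=\{w:wA\subseteq R\}=\{w:\operatorname{Inv}(w)\cap\Phi'=\varnothing\}.$$
This is a lower ideal. It is also a set of representatives for $W'\backslash\widehat W$, because $W'$ acts simply transitively on its chambers.

**Lemma 5.** *For $w\in Y$, we have $wW_J\subseteq Y$ if and only if $w\Phi_J\cap\Phi'=\varnothing$. When $\Phi'=\Phi_0$, this holds if and only if $J$ is independent and $w\alpha_j$ is odd for every $j\in J$.*

*Proof.* The inversions of elements of $W_J$ lie in $\Phi_J$, and the longest element inverts every positive root of $\Phi_J$. Hence the hyperplanes that separate $wA$ from some alcove of the coset are exactly those of $w\Phi_J$. This proves the first claim.

If $J$ is independent, then $\Phi_J=\{\pm\alpha_j:j\in J\}$. If $i,j\in J$ are adjacent, then $\alpha_i,\alpha_j,\alpha_i+\alpha_j\in\Phi_J$, and their images under $w$ cannot all be odd. ∎

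The condition $w\Phi_J\cap\Phi'=\varnothing$ depends only on the coset $W'w$. So when $Y$ is finite, the two lemmas give
$$e_J(Y)=\frac{\#\{W'w:\ w\Phi_J\cap\Phi'=\varnothing\}}{|W_J|}.\tag{2}$$

In Sections 3 and 4 we take $\Phi'=\Phi_0$, so that $R=\{0<\alpha<2\text{ for }\alpha\in\Delta_0^+\}$. The positive roots with constant term different from $1$ are the even ones and the odd ones with constant term at least $3$. Therefore
$$X=\{w\in Y:\ |\gamma|<3\text{ on }wA\text{ for all }\gamma\in\Delta_1\}.\tag{3}$$
In particular $X\subseteq Y$. Lemmas 4 and 5 now show that $e_J=0$ when $J$ is not independent.

We write $W_0$ for the Weyl group of $\Delta_0$.

## 3. The semisimple case

Here $R$ is bounded, so $Y$ is finite. The comparison of $X$ with $Y$ goes back to [CMP]. We include a proof because we need the descent set of the extra element.

**Lemma 6.** *If $\varepsilon=0$, then $Y=X$. If $\varepsilon=1$, then $Y=X\sqcup\{g\}$ with $\operatorname{Des}(g)=\{p\}$.*

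*Proof.* We have $\Delta_1=-\Delta_1$, and $R$ lies in the dominant chamber of $\Delta_0$. So $|\gamma|\le\psi$ on $R$ for all $\gamma\in\Delta_1$. It follows that $A=R\cap\{\psi<1\}$, and that $X$ indexes the alcoves in $R\cap\{\psi<3\}$.

Suppose $\varepsilon=0$. We claim that $\psi$ lies in the convex hull of $\Delta_0$. This is clear if $\psi\in\Delta_0$. Otherwise $\psi$ does not have maximal length, and hence no element of $\Delta_1$ does. All the longest roots of $\Delta_0\cup\Delta_1$ then lie in $\Delta_0$, and their convex hull contains every root. The claim gives $\psi<2$ on $R$, so $X=Y$.

Suppose $\varepsilon=1$. For $\alpha\in\Delta_0^+$, the integer $\alpha(\psi^\vee)$ is nonnegative because $\psi$ is dominant. It is less than $2$ because $\|\alpha\|\le\|\psi\|$ and $\alpha\ne\psi$. So $z=2\psi^\vee$ lies in $\overline R$, and the translation $t_z$ preserves $\Phi_0$. Also $t_z\in\widehat W$, since it is the product of the reflections in the hyperplanes $\psi=3$ and $\psi=1$.

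The set $R-z$ is a chamber of $\Phi_0$ with $0$ in its closure. Hence $R-z=uR$ for some $u\in W_0$. The element $g=t_zu\in\widehat W$ satisfies $gR=R$.

Since $-z\in u\overline R$, the weight $-u^{-1}\psi$ is dominant. It is a weight of the simple module $\mathfrak g_1$ of the same length as $\psi$, so it equals $\psi$. Thus $\psi(gx)=4-\psi(x)$, and
$$R\cap\{\psi>3\}=g\bigl(R\cap\{\psi<1\}\bigr)=gA.$$
This proves $Y\setminus X=\{g\}$.

The only neighbour of $A$ inside $R$ is $s_pA$, so the only neighbour of $gA$ inside $R$ is $gs_pA$. Since $g\ne1$ and $Y$ is a lower ideal, $\operatorname{Des}(g)=\{p\}$. ∎

**Proof of Theorem 2 in case (S), and of Theorem 1(a).** Let $J$ be independent. By (2) and Lemma 5, the number $2^{|J|}e_J(Y)$ counts the cosets $W'w$ for which all $w\alpha_j$, $j\in J$, are odd.

Choose a normal subgroup $K$ of finite index in $\widehat W$ that lies in $W'$ and acts trivially on $\Phi/2\mathbb Z$. Let $w$ be uniformly distributed in $\widehat W/K$. Then $W'w$ is uniformly distributed in $W'\backslash\widehat W$, and $(w\alpha_j)_{j\in J}$ is uniformly distributed in its orbit. Computing in these two ways the probability that all $w\alpha_j$ are odd gives
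$$e_J(Y)=2^{-|J|}\pi_J|Y|.$$
By Lemma 6, $|Y|=|\mathfrak{Ab}|+\varepsilon$ and $e_J=e_J(Y)-\varepsilon[J\subseteq\{p\}]$. ∎

**Proof of Theorem 1(d).** The stated formula holds whenever $\widehat W$ is transitive on the elements of $\Phi/2\mathbb Z$ of the given length. For inner $\sigma$ this is the case, because the action is that of the finite Weyl group on its roots.

In general, every root is conjugate to a simple root, and nodes joined by a simple bond are conjugate. By the list of affine diagrams, transitivity can therefore fail only at the end nodes of $A_1^{(1)}$, $C_n^{(1)}$ and $D_{n+1}^{(2)}$. For outer $\sigma$, the first two occur only in the adjoint symplectic case, which is computed in Section 5.

The diagram $D_{n+1}^{(2)}$ belongs to the stated orthogonal pairs. Use standard coordinates $\xi_1,\dots,\xi_a,\eta_1,\dots,\eta_b$. The short elements of $\Phi/2\mathbb Z$ are $\pm\xi_r$ and $\pm\eta_s$, each with both parities. The odd long elements are $\pm\xi_r\pm\eta_s$.

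Reflections in short roots or in even roots preserve the parity of each short element, and preserve each of the two families $\{\pm\xi_r\}$ and $\{\pm\eta_s\}$. A reflection in an odd long root exchanges one pair $\pm\xi_r$ with one pair $\pm\eta_s$ and changes their parity. So there are two short orbits: $\{\pm\xi_r\text{ even},\ \pm\eta_s\text{ odd}\}$ and its complement. Each contains a simple root, and their odd proportions are $b/n$ and $a/n$. ∎

## 4. The Hermitian case

Now $R$ is an infinite prism, so we cannot average over $Y$. Instead we show that $X$ is cut out of $Y$ by two linear inequalities in suitable coordinates.

Substitute $x=2y-\varpi$ and divide all roots by $2$. In the coordinate $y$ we have
$$\Phi=\Delta+\mathbb Z,\qquad \Phi_0=\Delta_0+\mathbb Z,\qquad \alpha_0=1-\theta,\qquad \alpha_j=\beta_j\quad(j\ge1).$$
Also $\widehat W=Q^\vee\rtimes W$ and $W'=Q_0^\vee\rtimes W_0$, where $Q^\vee$ and $Q_0^\vee$ are the coroot lattices of $\Delta$ and $\Delta_0$. The points $0$ and $\varpi$ are vertices of $A$.

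Every root $\gamma$ with $\gamma(\varpi)=1$ satisfies $\beta_p\le\gamma\le\theta$ on $R$. So (3) becomes
$$X=\{w\in Y:\ \beta_p>-1\text{ and }\theta<2\text{ on }wA\}.\tag{4}$$

Put $\phi(y)=(\varpi,y)$. For a long root $\gamma$ we have $\phi(\gamma^\vee)=\gamma(\varpi)$. The root $\beta_p$ is long, since it has coefficient $1$ in $\theta$. Hence $\phi$ maps $Q^\vee$ onto $\mathbb Z$ with kernel $Q_0^\vee$.

For $w=t_\lambda u$, define
$$F_w=\phi\circ w=(\mu,\cdot)+k,\qquad\text{where }\mu=u^{-1}\varpi,\quad k=\phi(\lambda).$$
The stabilizer of $\phi$ in $\widehat W$ is $W'$. So $w\mapsto(\mu,k)$ is a bijection $Y\to W\varpi\times\mathbb Z$.

Each alcove $B=wA$ has exactly one vertex in $Q^\vee$, namely $v(B)=w(0)$. Put $k(B)=\phi(v(B))$.

**Lemma 7.** *Let $B\subseteq R$ be an alcove. Then $k(B)>0$ if and only if $\theta>1$ on $B$. Likewise, $k(B)<0$ if and only if $\beta_p<-1$ on $B$.*

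*Proof.* We have $k(B)=0$ if and only if $v(B)\in Q_0^\vee=W'\cdot0$. The set $\overline R$ meets each $W'$-orbit once, so this means $v(B)=0$. Equivalently, $|\alpha|<1$ on $B$ for all $\alpha\in\Delta$. Hence $k(B)\ne0$ exactly when $B$ lies in one of the convex sets
$$R_+=R\cap\{\theta>1\},\qquad R_-=R\cap\{\beta_p<-1\}.$$

For adjacent alcoves, the vertices $v(B)$ coincide or differ by the coroot of a long root. So the values of $k$ differ by at most $1$. Any two alcoves of $R_\pm$ are joined by a gallery inside $R_\pm$, obtained by following a generic segment. Therefore $k$ has constant sign on each of $R_+$ and $R_-$. The alcoves $A\pm l\varpi$, for large integers $l$, show that the signs are $+$ and $-$ respectively. ∎

Put $r(\mu)=(\varpi,\varpi-\mu)$. This is a nonnegative integer for $\mu\in W\varpi$.

**Proposition 8.** *The map $w\mapsto(\mu,k)$ is a bijection*
$$X\longrightarrow\{(\mu,k)\in W\varpi\times\mathbb Z:\ 0\le k\le r(\mu)\}.$$

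*Proof.* Let $w\in Y$. By Lemma 7, $\beta_p>-1$ on $wA$ if and only if $k\ge0$.

The translate $wA-\varpi$ is also an alcove in $R$, and its vertex in $Q^\vee$ is $w(\varpi)-\varpi$. We have $\theta<2$ on $wA$ if and only if $\theta<1$ on $wA-\varpi$. By Lemma 7, this means $\phi(w(\varpi)-\varpi)\le0$. Thus (4) reads
$$F_w(0)\ge0,\qquad F_w(\varpi)\le(\varpi,\varpi).\tag{5}$$
These inequalities say that $0\le k\le r(\mu)$. ∎

Since $\sum_\mu\mu=0$, we recover the count of [CMP] in the form
$$|\mathfrak{Ab}|=|W\varpi|\,\bigl(1+(\varpi,\varpi)\bigr).\tag{6}$$

**Proof of Theorem 2 in case (H).** Let $J$ be independent and $w\in Y$. The root $w\alpha_j$ is odd exactly when $\beta_j(\mu)=\pm1$. By Lemma 5, $wW_J\subseteq Y$ if and only if this holds for all $j\in J$.

Right multiplication by $s_j$ changes the sign of $\beta_j(\mu)$, and fixes $\beta_{j'}(\mu)$ for the other $j'\in J$. So every coset contained in $Y$ has a unique element $w$ with $\beta_j(\mu)=1$ for all $j\in J$.

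For this $w$ and for $L\subseteq J$, put $w_L=w\prod_{j\in L}s_j$. Then
$$F_{w_L}=F_w-\sum_{j\in L}(\mu,\alpha_j^\vee)\,\alpha_j,\qquad\text{where }\alpha_0^\vee=-\theta^\vee .$$
We have $\alpha_j(0)=[j=0]$ and $\alpha_j(\varpi)=[j=p]$. Since $\theta$ and $\beta_p$ are long, it follows that
$$F_{w_L}(0)=F_w(0)+[0\in L],\qquad F_{w_L}(\varpi)=F_w(\varpi)-[p\in L].$$
By (5), the whole coset lies in $X$ if and only if $w$ does. Lemma 4 and Proposition 8 now give the formula. ∎

**Proof of Theorem 1(b).** Let $M_i=\{\mu\in W\varpi:\beta_i(\mu)=1\}$. For uniformly random $u\in W$, the number $\beta_i(u^{-1}\varpi)=(u\beta_i)(\varpi)$ is nonzero with probability $\pi_i$, and its two signs are equally likely. So $|M_i|=\frac12\pi_i|W\varpi|$.

Pairing each $\mu\in M_i$ with its reflection $\mu-\beta_i^\vee$ gives
$$\sum_{\mu\in W\varpi}\beta_i(\mu)\,\mu=|M_i|\,\beta_i^\vee .$$
The indicator of $M_i$ on $W\varpi$ is $(\beta_i+\beta_i^2)/2$, and $(\varpi,\beta_i^\vee)=[i\in\{0,p\}]$. Theorem 2 therefore gives
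$$e_i=|M_i|\Bigl(1+(\varpi,\varpi)-\tfrac12[i\in\{0,p\}]\Bigr)-\frac12\sum_{\mu\in W\varpi}\beta_i(\mu)^2(\varpi,\mu).$$

The last sum is a value of the polarization of the $W$-invariant cubic $y\mapsto\sum_\mu(\mu,y)^3$. An irreducible Weyl group has a nonzero cubic invariant only in type $A_n$ with $n\ge2$. In all other types the sum vanishes, and (6) finishes the proof. ∎

**Proof of Theorem 1(c).** Identify $W\varpi$ with the $p$-element subsets $S$ of $\{1,\dots,p+q\}$. Then $r(S)$ is the number of elements of $S$ greater than $p$.

The set $M_i$ consists of the $S$ that contain $a$ and omit $b$. Here $(a,b)=(i,i+1)$ for $i\ge1$, and $(a,b)=(1,p+q)$ for $i=0$. So $|M_i|=\binom{p+q-2}{p-1}$, and the mean of $r$ on $M_i$ is
$$[a>p]+\frac{(p-1)\bigl(q-[a>p]-[b>p]\bigr)}{p+q-2}=\frac{\tau_i}{p+q-2}.$$
Now apply Theorem 2. ∎

## 5. Abelian ideals and dilated alcoves

Let $\Delta$ be the root system of a simple Lie algebra $\mathfrak k$. Write $\theta=\sum_{i\ge1}c_i\alpha_i$ for the highest root, and put $c_0=1$. In the adjoint case $\Phi=\Delta+\mathbb Z$ and $\alpha_0=1-\theta$.

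For $m\ge1$, take $\Phi'=\Delta+m\mathbb Z$. Then $R=mA$, and we write $Y_m$ for the poset of its $m^n$ alcoves. Thus $Y_2\cong\mathfrak{Ab}$. In type $A$, the symmetries of these posets are studied in [TW].

**Proposition 9.** *For $J\ne I$,*
$$e_J(Y_m)=\frac{\#\{z\in Q^\vee/mQ^\vee:\ \beta(z)\not\equiv0\pmod m\text{ for all }\beta\in\Phi_J\}}{|W_J|}.$$
*The Hasse diagram of $Y_m$ has $(m-1)m^{n-1}/2$ edges of each type, with one exception. If $m$ is even and $\mathfrak k=\mathfrak{sp}_{2n}$, $n\ge1$, then type $0$ occurs $m^n/2$ times and type $n$ occurs $(m-2)m^{n-1}/2$ times.*

*Proof.* The group $\widehat W$ acts transitively on $Q^\vee/mQ^\vee$, and the stabilizer of $0$ is $W'=mQ^\vee\rtimes W$. So $W'w\mapsto z=w^{-1}(0)$ is a bijection onto $Q^\vee/mQ^\vee$. (For $m=2$ this is the Peterson–Kostant parametrization [Ko, P3].) The constant term of $w\beta$ is $\beta(z)$. Now (2) gives the first formula.

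The linear part of $\alpha_i$ maps $Q^\vee$ onto $\mathbb Z$, unless it is a long root of $\mathfrak{sp}_{2n}$, in which case the image is $2\mathbb Z$. Hence $\alpha_i(z)\equiv0$ has $m^{n-1}$ solutions, except for those roots when $m$ is even. In that case it has no solution for $i=0$, and $2m^{n-1}$ solutions for $i=n$. ∎

For $m=2$ this gives the values $\pi_0=1$ and $\pi_n=0$ stated in Theorem 1(d).

**Proof of Theorem 3.** Consider the affine map
$$Q^\vee/2Q^\vee\to\mathbb F_2^I,\qquad z\mapsto(\alpha_i(z))_{i\in I}.$$
It sends $0$ to the indicator of $\{0\}$. By the definition of $\mathcal N$, its linear part has image $\mathcal N^\perp$. So its nonempty fibres have size $2^n/|\mathcal N^\perp|=|\mathcal N|/2$. By Lemma 5, the ideal with parameter $z$ meets an edge of type $i$ exactly when $\alpha_i(z)$ is odd. This proves (b).

For independent $J$, Proposition 9 gives
$$e_J=2^{-|J|}\sum_z\prod_{j\in J}\frac{1-(-1)^{\alpha_j(z)}}2
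=4^{-|J|}\sum_{L\subseteq J}(-1)^{|L|}\sum_z(-1)^{\sum_{j\in L}\alpha_j(z)}.$$
The inner sum is $(-1)^{[0\in L]}2^n$ if $L\in\mathcal N$, and $0$ otherwise. This proves (a). ∎

Setting all $t_i=t$ in (1) gives a single formula for the polynomials that were computed separately in [P1, P2]:
$$\sum_{\mathfrak a}t^{|\operatorname{Des}(\mathfrak a)|}=2^n\sum_{J\text{ independent}}\Bigl(\frac{t-1}4\Bigr)^{|J|}\sum_{L\in\mathcal N,\ L\subseteq J}(-1)^{|L\setminus\{0\}|}.\tag{7}$$

**Example.** The affine $E_8$ diagram has $1,9,28,36,18,2$ independent sets of sizes $0,\dots,5$. The only nonempty element of $\mathcal N$ is the set of the four nodes with $c_i$ odd. This set is independent, and it lies in both independent sets of size $5$. With $s=(t-1)/4$, formula (7) gives
$$256(1+9s+28s^2+36s^3+17s^4)=1+44t+118t^2+76t^3+17t^4,$$
in agreement with [P1].

## 6. Ad-nilpotent ideals

Panyushev also defined edge types for the poset $\mathfrak{Ad}$ of all ad-nilpotent ideals of a Borel subalgebra of $\mathfrak k$. He left open how to compute the number of edges of each type uniformly [P1, §3]. We answer this using three known results. Here $h$ is the Coxeter number and $m_1,\dots,m_n$ are the exponents.

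- The ideals correspond bijectively to the $z\in Q^\vee$ with $\alpha_j(z)\ge-1$ for all $j\in I$. Their number is $\prod_k\frac{h+m_k+1}{m_k+1}$ [CP].
- An edge of type $i$ goes down from the ideal $z$ if and only if $\alpha_i(z)=-1$, and this edge is then unique [P1, §3].
- For $b$ prime to $h$, we have $|Q^\vee\cap b\overline A|=\prod_k\frac{b+m_k}{1+m_k}$ [Ha].

Let $P^\vee$ be the coweight lattice and $Z=P^\vee/Q^\vee$. Let $\varpi_1,\dots,\varpi_n$ be the fundamental coweights, and put $\varpi_0=0$ and $\rho^\vee=\sum_j\varpi_j$. For a character $\chi$ of $Z$, define $L_\chi(b)$ by
$$\sum_{b\ge0}L_\chi(b)\,t^b=\prod_{j\in I}\bigl(1-\chi(\varpi_j)t^{c_j}\bigr)^{-1}.$$

**Proposition 10.** *The number of edges of type $i$ in $\mathfrak{Ad}$ is*
$$|\mathfrak{Ad}|-\frac1{|Z|}\sum_{\chi:\ \chi^{c_i-1}=1}\chi(\varpi_i-\rho^\vee)\,L_\chi(h+1-c_i).$$
*Whenever $c_i=2$, this equals*
$$\prod_k\frac{h+m_k+1}{m_k+1}-\prod_k\frac{h+m_k-1}{m_k+1}.$$
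*For $\mathfrak{sl}_N$, it equals*
$$\frac1{N+1}\binom{2N}N-\frac1N\sum_{d\mid N}(-1)^{N+N/d}\,C_d(i)\binom{2N/d-1}{N/d},$$
*where $C_d(i)$ is the sum of the $i$-th powers of the primitive $d$-th roots of unity.*

*Proof.* We count the ideals with no downward edge of type $i$. Put $y_j=\alpha_j(z)+1-[j=i]$ and $b=h+1-c_i$. These ideals correspond to the vectors $y\in\mathbb Z_{\ge0}^I$ with
$$\sum_jc_jy_j=b,\qquad \sum_jy_j\varpi_j+\varpi_i-\rho^\vee\in Q^\vee .$$
By orthogonality of characters, their number is $|Z|^{-1}\sum_\chi\chi(\varpi_i-\rho^\vee)L_\chi(b)$, summed over all $\chi$.

For any $b\ge1$, the number $L_\chi(b)$ is the sum of $\chi$ over $P^\vee\cap b\overline A$. Each class $\zeta\in Z$ gives a symmetry $t_\lambda u$ of $A$, with $\lambda\in\zeta$ and $u\in W$. Then $t_{b\lambda}u$ permutes $P^\vee\cap b\overline A$ and adds $b\zeta$ to the class of each point. Hence $L_\chi(b)=0$ unless $\chi^b=1$.

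The only interior coweight of $h\overline A$ is $\rho^\vee$. It is therefore fixed by these symmetries, so $hZ=0$. For $b=h+1-c_i$, the condition $\chi^b=1$ thus becomes $\chi^{c_i-1}=1$. This proves the first formula.

If $c_i=2$, only the trivial character remains. The same vanishing gives $L_1(h-1)/|Z|=|Q^\vee\cap(h-1)\overline A|$, and Haiman's formula applies.

For $\mathfrak{sl}_N$, all $c_j$ equal $1$. A character of order $d$ has $\chi(\varpi_j)=\omega^j$, where $\omega$ is a primitive $d$-th root of unity. The identity $\prod_{j=0}^{N-1}(1-\omega^jt)=(1-t^d)^{N/d}$ gives $L_\chi(N)=\binom{2N/d-1}{N/d}$. Comparing its leading coefficients gives $\chi(\rho^\vee)=(-1)^{N+N/d}$. ∎

For $\mathfrak{sl}_4$ the formula gives $(5,6,4,6)$, the distribution found directly in [P1].
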